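\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\titleformat{\paragraph}[runin]{\normalfont\itshape}{}{0em}{}[.]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}[1]{\mathbf{#1}}
\newcommand{\mx}[1]{\lVert #1\rVert_{\max}}
\DeclareMathOperator{\re}{Re}
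\DeclareMathOperator{\im}{Im}

\title{A short proof of the local semicircle law\\ for random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local semicircle law of Bauerschmidt, Knowles and
Yau for the uniform, permutation and matching models of random $d$-regular
graphs on $N$ vertices, with the same error bounds and the same probability.
The proof switches one pair of edges and tests the resulting identity against
one explicit function. It also lowers the required degree from $(\log N)^4$ to
$(\log N)^2$, and the spectral scale from $(\log N)^4/N$ to $(\log N)^2/N$.
\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Consider a random $d$-regular graph with $N$ vertices and adjacency matrix $A$.
For large $d$, the eigenvalues of $(d-1)^{-1/2}A$ are approximately distributed
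according to the semicircle density $\frac1{2\pi}\sqrt{[4-x^2]_+}$, provided the
graph is not too dense. Bauerschmidt, Knowles and Yau \cite{BKY} proved a
\emph{local} form of this fact. Their theorem controls every entry of the
Green's function $G$, on all spectral scales down to a polylogarithmic multiple
of the eigenvalue spacing. It is an input to the universality results of
\cite{BHKY1,BHKY2,BH}.

The proof in \cite{BKY} resamples all $d$ neighbours of a vertex at once, using
double switchings that must be kept from interfering with each other. It shows
that $G$ concentrates under this resampling by means of a stopped martingale,
computes the conditional expectation of $G$, and closes the estimates by an
induction over spectral scales.

In this paper we replace these steps with a single estimate. The semicircle law
is encoded in an approximate equation for $G$. Let $X$ be the real or imaginary
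part of the error in one entry of this equation. By switching \emph{one} pair of
edges, we show that $\E[Xf]$ is small compared with $\E f$, whenever $f$ is a
positive function of the graph that varies slowly and is negligible where the
entries of $G$ are large. We then take for $f$ a smoothed indicator function of
the event that the entries of $G$ are bounded but $X$ is large. For this choice,
$\E[Xf]$ can be small compared with $\E f$ only if $\E f$ is itself negligible.
Hence the event is very unlikely. No a priori information on $G$ is needed, and
after a union bound the rest of the proof is deterministic.

\paragraph{Notation}
The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants. A
hypothesis $x\gg y$ stands for $x\geq Cy$ with $C$ large enough, and $N\gg1$ is
always assumed. We write $[N]:=\{1,\dots,N\}$, use $\wedge$ and $\vee$ for
minimum and maximum, and set $\mx M:=\max_{i,j}|M_{ij}|$. The standard basis
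vectors are $\f e_1,\dots,\f e_N$, and $\f e:=N^{-1/2}\sum_i\f e_i$.

\subsection{Random regular graphs}\label{sec:models}

We treat the same three models as \cite{BKY}. For a permutation $\sigma$ of
$[N]$, let $P(\sigma):=\sum_k\f e_k\f e_{\sigma(k)}^*$.

\paragraph{Uniform model}
Here $Nd$ is even, and $A$ is the adjacency matrix of a uniformly chosen simple
$d$-regular graph on $[N]$.

\paragraph{Permutation model}
Here $d$ is even, and $A=\sum_{\mu=1}^{d/2}(P(\sigma_\mu)+P(\sigma_\mu)^*)$ for
independent uniform permutations $\sigma_\mu$.

\paragraph{Matching model}
Here $N$ is even, and $A=\sum_{\mu=1}^{d}P(\sigma_\mu)$ for independent uniform
perfect matchings $\sigma_\mu$, viewed as involutions without fixed points.

\medskip\noindent
The degree enters the estimates through
\begin{equation}\label{e:D}
D:=\begin{cases}
d\wedge(N^2/d^3)&\text{(uniform model)},\\
d\wedge(N^2/d)&\text{(permutation and matching models)},
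\end{cases}
\end{equation}
which we always take to be at least $2$.

\subsection{Main result}

For $z=E+\ii\eta$ in the upper half-plane $\C_+$, define
\[
H:=(d-1)^{-1/2}(A-d\,\f e\f e^*),\qquad G(z):=(H-z)^{-1},\qquad
m(z):=\frac1{2\pi}\int_{-2}^2\frac{\sqrt{4-x^2}}{x-z}\,\mathrm dx .
\]
The errors are expressed in terms of
\[
\Phi(z):=\frac1{\sqrt{N\eta}}+\frac1{\sqrt D},\qquad
F_z(r):=\biggl[\biggl(1+\frac1{\sqrt{|z^2-4|}}\biggr)r\biggr]\wedge\sqrt r .
\]

\begin{theorem}[Local semicircle law]\label{thm:main}
Consider any of the models of Section~\ref{sec:models}, and suppose that
$\xi\log\xi\geq\log N$ and $D\gg\xi^2$. There is an event of probability at
least $1-\ee^{-\xi\log\xi}$ on which
\begin{equation}\label{e:main}
\max_i|G_{ii}(z)-m(z)|=O\bigl(F_z(\xi\Phi(z))\bigr),\qquad
\max_{i\neq j}|G_{ij}(z)|=O(\xi\Phi(z))
\end{equation}
for every $z\in\C_+$ with $\eta\gg\xi^2/N$.
\end{theorem}

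This is \cite[Theorem 1.1]{BKY}, except that the stronger hypothesis
$\xi\log\xi\gg(\log N)^2$ is imposed there. We may take
$\xi=2\log N/\log\log N$, so the theorem applies whenever $D\geq(\log N)^2$ and
$\eta\geq(\log N)^2/N$. A different choice of parameters in its proof bounds the
eigenvectors at the order familiar from Gaussian matrices.

\begin{corollary}[Eigenvector delocalization]\label{cor:deloc}
If $D\geq(\log N)^2$ then, with probability at least $1-1/N$, every unit
eigenvector $\f x$ of $H$ satisfies $\|\f x\|_\infty=O(\sqrt{(\log N)/N})$.
\end{corollary}

\subsection{Related results}

Our proof is self-contained, but several of its ingredients come from earlier
work. Switchings were developed by McKay \cite{McKay} to count graphs. Their use
for the Green's function is due to \cite{BKY}. In particular, we take from
\cite[Lemmas 3.9 and 5.2]{BKY} the idea that a neighbour of a vertex can be
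traded for a uniform vertex, at the price of switching the graph. Bauerschmidt,
Huang, Knowles and Yau \cite[Section 3]{BHKY2} turned single switchings into an
integration by parts formula for the uniform model, and used it together with
the local law to study the spectral edge. Lemma~\ref{lem:switch} is a version of
their switching identity.

The closest argument to ours is that of He \cite[Section 4]{He}. It uses such a
formula to prove a local law directly, through a recursive expansion of high
moments of the self-consistent equation, in the spirit of \cite{HKR}. That law
concerns the uniform model with $N^\tau\leq d\leq N/2$, and so includes dense
graphs, which we do not treat. Its error is
$N^\eps((N\eta)^{-1/4}+d^{-1/4})$ with polynomially small failure probability,
and it does not imply Theorem~\ref{thm:main}. We use the same equation, but
expand no moments and iterate no probability bound. For fixed $d$, local laws
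require a much finer analysis; see \cite{BHY,HY}.

Testing an exchangeable pair against an exponential is Chatterjee's form of
Stein's method \cite{Ch1}, which he applied, among other things, to the
mean-field equation of the Curie--Weiss model. Cook, Goldstein and Johnson
\cite{CGJ} combined switchings with a related method to get Poisson-type tails
for linear functions of $A$. Smoothing a maximum by a sum of exponentials is a
standard device; see for instance \cite{Ch2}. Lemma~\ref{lem:stab} is a variant
of the usual stability and continuity argument, as in \cite{ESY} and
\cite[Lemma 5.6]{BKY}. What we add is the test function \eqref{e:f}, which
builds the bound on $G$ into the concentration estimate, and the weighted Ward
estimate of Lemma~\ref{lem:ward}, which controls its increments.

\section{Preliminaries and the self-consistent equation}

In this section we state the probabilistic estimate,
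Proposition~\ref{prop:key}, and deduce our results from it. We usually drop the
argument $z$, and write
\[
q:=\sqrt{d-1},\qquad s:=\frac1N\sum_kG_{kk},\qquad\Gamma:=\mx G .
\]
Recall that $|m|\leq1$ and $m+1/m=-z$. The matrix $G$ is symmetric, and
$\Gamma\leq1/\eta$. From $G-G^*=2\ii\eta\,GG^*$ we get the Ward identity
\begin{equation}\label{e:ward}
\frac1N\sum_l|G_{kl}|^2=\frac{\im G_{kk}}{N\eta}\leq\Gamma\Phi^2 .
\end{equation}
In all three models $D\leq d$ and $dD\leq N^2$, so that
\begin{equation}\label{e:trivial}
\Phi\geq d^{-1/2}\vee N^{-1/2},\qquad\|H\|\leq d/q\leq2\sqrt d\leq2N .
\end{equation}
The error in the self-consistent equation is the matrix
\begin{equation}\label{e:Q}
Q:=-m(HG+sG)=G-mI-m(s-m)G ,
\end{equation}
where the second expression follows from $HG=I+zG$ and $-mz=1+m^2$. Its
coefficients are bounded uniformly in $z$.

\begin{proposition}\label{prop:key}
There is an absolute constant $K\geq1$ with the following property. If
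$z\in\C_+$, $\lambda\geq1$ and $r$ are deterministic and satisfy
\begin{equation}\label{e:cond}
K\ee^{K\lambda/\sqrt d}\,(\Phi+\lambda\Phi^2)\leq r\leq1 ,
\end{equation}
then
\[
\P\bigl(\Gamma\leq3,\ \mx Q\geq2r\bigr)\leq N^7\ee^{-\lambda r/2}.
\]
\end{proposition}

Thus a bound on $G$ forces $Q$ to be small. The next lemma, which is
deterministic, shows that this implication is all we need.

\begin{lemma}\label{lem:stab}
Fix $E\in\mathbb R$ and $\eta_0>0$, and let
$\eps\colon[\eta_0,\infty)\to(0,10^{-4}]$ be nonincreasing. Suppose that at
every $z=E+\ii\eta$ with $\eta\geq\eta_0$,
\begin{equation}\label{e:impl}
\Gamma\leq2\quad\Longrightarrow\quad\mx Q\leq\eps .
\end{equation}
Then at every such $z$ we have $\Gamma<2$ and
\begin{equation}\label{e:stab}
\max_i|G_{ii}-m|\leq30F_z(\eps),\qquad\max_{i\neq j}|G_{ij}|\leq2\eps .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Gamma$ is continuous and at most $1/\eta$, there is a smallest
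$\eta_1\geq\eta_0$ such that $\Gamma\leq2$ for all $\eta\geq\eta_1$. Let
$\eta\geq\eta_1$ and $w:=s-m$. Taking the normalized trace in \eqref{e:Q} gives
\begin{equation}\label{e:quad}
|w|\,|1-m^2-mw|\leq\eps .
\end{equation}
Set $\kappa:=(1+|z^2-4|^{-1/2})^{-1}$. This is an increasing function of $\eta$,
and $F_z(\eps)=(\eps/\kappa)\wedge\sqrt\eps$. From $(1/m-m)^2=z^2-4$, from
$|m|\leq1$, and from the identity $\frac1{1-m^2}=1+\frac m{1/m-m}$, we find
\[
\kappa\leq|1-m^2|\leq|z^2-4|^{1/2}=\frac\kappa{1-\kappa}.
\]

Suppose first that $\kappa>2\sqrt\eps$ at $\eta$. By monotonicity this holds on
all of $[\eta,\infty)$. There \eqref{e:quad} yields
$|w|(\kappa-|w|)\leq\eps<\kappa^2/4$, so that $|w|\neq\kappa/2$. As $w\to0$ at
infinity, continuity gives $|w|<\kappa/2$. Hence
$|w|\leq2\eps/\kappa=2F_z(\eps)$.

Suppose next that $\kappa\leq2\sqrt\eps$. Then $|1-m^2|\leq3\sqrt\eps$, and in
particular $|m|\geq1/2$. Now \eqref{e:quad} yields
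$|w|(|w|/2-3\sqrt\eps)\leq\eps$. Hence $|w|\leq7\sqrt\eps\leq14F_z(\eps)$.

In both cases $|w|\leq14F_z(\eps)\leq1/2$. By \eqref{e:Q},
\[
(1-mw)(G-mI)=m^2wI+Q ,
\]
and since $\eps\leq F_z(\eps)$ we obtain \eqref{e:stab} for $\eta\geq\eta_1$. In
particular $\Gamma\leq1.3$ for $\eta\geq\eta_1$. By continuity and the
minimality of $\eta_1$, this forces $\eta_1=\eta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t:=\xi\log\xi$ and $\eta_0:=C_0\xi^2/N$, where $C_0$ is a large absolute
constant. For $\eta\geq\eta_0$ choose
\[
r:=80K\xi\Phi,\qquad\lambda:=\frac{40t}r=\frac{\log\xi}{2K\Phi}.
\]
Then $r$ is a nonincreasing function of $\eta$. Since $D\gg\xi^2$ and $C_0$ is
large, we have $r\leq10^{-5}$, and so $\lambda\geq1$. Condition \eqref{e:cond}
holds because, by $\Phi\geq d^{-1/2}$, its left-hand side is at most
$K\sqrt\xi\,(1+\log\sqrt\xi)\Phi\leq K\xi\Phi$.

The set
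\[
\f D:=\bigl\{z\in N^{-3}(\Z+\ii\Z):|z|\leq2N^2,\ \eta\geq\eta_0\bigr\}
\]
has at most $N^{11}$ points. Since $t\geq\log N$, Proposition~\ref{prop:key}
shows that, outside an event of probability $N^{18}\ee^{-20t}\leq\ee^{-t}$, the
bound $\Gamma\leq3$ implies $\mx Q\leq2r$ at every point of $\f D$. We claim
that \eqref{e:impl} then holds with $\eps:=3r$ at every $z$ with
$\eta\geq\eta_0$. Note that $r\geq\Phi\geq N^{-1/2}$.

If $|z|\geq N^2$, then $\Gamma+|m|=O(N^{-2})$ by \eqref{e:trivial}, and so
$\mx Q=O(N^{-2})\leq3r$. Otherwise, pick $z'\in\f D$ with $|z-z'|\leq2N^{-3}$
and $\im z'\geq\eta$. The functions $G_{kl}$, $s$ and $m$ are $N^2$-Lipschitz on
$\{\eta\geq1/N\}$, so each changes by at most $2/N$ between $z$ and $z'$. If
$\Gamma(z)\leq2$, it follows that $\Gamma(z')\leq3$, and then from \eqref{e:Q}
that $\mx{Q(z)}\leq2r(z')+O(1/N)\leq3r(z)$. This proves the claim.

Lemma~\ref{lem:stab}, applied for every $E$, now gives \eqref{e:main}, because
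$F_z(Cx)\leq CF_z(x)$ for $C\geq1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deloc}]
Choose instead $t:=\log N$, $\eta_0:=C_0t/N$, $r:=10^{-5}$ and $\lambda:=40t/r$.
Since $d\geq D\geq t^2$, for $\eta\geq\eta_0$ we have $\lambda/\sqrt d=O(1)$ and
$\Phi+\lambda\Phi^2=O(C_0^{-1}+t^{-1/2})$. So \eqref{e:cond} holds for large
$C_0$ and $N$. The rest of the preceding proof applies unchanged, and shows
that with probability at least $1-1/N$ we have $\Gamma<2$ whenever
$\eta\geq\eta_0$. If $H\f x=E\f x$ and $\|\f x\|_2=1$, the spectral theorem then
gives $|x_i|^2\leq\eta_0\im G_{ii}(E+\ii\eta_0)\leq2\eta_0$.
\end{proof}

\begin{remark}
The counterpart of Proposition~\ref{prop:key} in \cite{BKY} is Proposition 2.2
there. It assumes a bound on the probability that $\Gamma$ is large, and loses a
factor $N^{O(1)}$ in that bound each time it is applied. The loss accumulates
over order $\log N$ scales, which explains the hypothesis
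$\xi\log\xi\gg(\log N)^2$. Here such a factor is lost only once.
\end{remark}

It remains to prove Proposition~\ref{prop:key}. Section~\ref{sec:switch}
introduces the switching, and Section~\ref{sec:conc} the test function.

\section{Local switchings}\label{sec:switch}

Throughout this section we fix a vertex $i\in[N]$.

\subsection{Switching one pair of edges}

Given vertices $a,b,c$, we replace the edges $ia$ and $bc$ with $ib$ and $ac$.
The result is the symmetric matrix
\begin{equation}\label{e:switch}
\tilde A:=A+\f u\f v^*+\f v\f u^*,\qquad
\f u:=\f e_i-\f e_c,\quad\f v:=\f e_b-\f e_a .
\end{equation}
For any function $g=g(A)$ we write $\tilde g:=g(\tilde A)$. The following lemma
is the only place where the three models are distinguished.

\begin{lemma}\label{lem:switch}
Each model can be realized together with random vertices $a,b,c$ and an event
$\cS$ such that the following hold.
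\begin{enumerate}
\item $\P(a=k\,|\,A)=A_{ik}/d$ for all $k$. Conditioned on $(A,a)$, each of $b$
and $c$ is uniform on $[N]$.
\item $\P(\cS\,|\,A)\geq1-4/\sqrt{dD}$.
\item $\E[\f 1_\cS\,\varphi(A,\tilde A,a,b)]
=\E[\f 1_\cS\,\varphi(\tilde A,A,b,a)]$ for every function $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case the probability space is a finite set with the uniform measure. We
exhibit an involution of $\cS$ that turns $(A,a,b,c)$ into $(\tilde A,b,a,c)$.
Such a map fixes $\f u$ and changes the sign of $\f v$, so it also turns
$\tilde A$ into $A$. This gives (iii).

\emph{Uniform model.} Choose $(A,a,b,c)$ uniformly among the quadruples in which
$A$ is a simple $d$-regular graph and $A_{ia}=A_{bc}=1$. Every graph occurs
$Nd^2$ times, so $A$ is uniform. Given $A$, the vertex $a$ is a uniform
neighbour of $i$, and $(b,c)$ is an independent uniform directed edge. By
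regularity, (i) follows. Let
\[
\cS:=\{b\neq i,\ A_{ib}=0,\ c\neq a,\ A_{ac}=0\}.
\]
By (i) and \eqref{e:D}, given $A$ this event fails with probability at most
$2(d+1)/N\leq4/\sqrt{dD}$. On $\cS$ the vertices $i,a,b,c$ are distinct, the
edges $ia,bc$ are present, and the edges $ib,ac$ are absent. Hence $\tilde A$ is
a simple $d$-regular graph and $(\tilde A,b,a,c)\in\cS$. The map
$(A,a,b,c)\mapsto(\tilde A,b,a,c)$ is the required involution.

\emph{Permutation model.} Independently of the permutations, choose an index
$\mu\in[d/2]$, a sign $\pm$ and a vertex $b$ uniformly. Put
$\pi:=\sigma_\mu^{\pm1}$, $a:=\pi(i)$ and $c:=\pi^{-1}(b)$, and let $\cS$ be the
whole space. Then (i) and (ii) hold. The involution exchanges the values of
$\pi$ at $i$ and $c$, and replaces $b$ with $a$. The new permutation maps $i$ to
$b$ and $c$ to $a$. Thus $P(\pi)$ changes by $\f u\f v^*$, and $(A,a,b,c)$
becomes $(\tilde A,b,a,c)$. (If $a=b$, then $c=i$ and nothing changes.)

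\emph{Matching model.} Independently of the matchings, choose $\mu\in[d]$ and a
vertex $b$ uniformly. Put $a:=\sigma_\mu(i)$, $c:=\sigma_\mu(b)$ and
$\cS:=\{b\notin\{i,a\}\}$. Then (i) holds, and given $A$ the event $\cS$ fails
with probability $2/N\leq2/\sqrt{dD}$. On $\cS$, the pairs $\{i,a\}$ and
$\{b,c\}$ of $\sigma_\mu$ are disjoint. The involution replaces them with
$\{i,b\}$ and $\{a,c\}$, and replaces $b$ with $a$.
\end{proof}

\subsection{The Green's function under switching}

For the rest of the paper we fix $z$ with $\Phi\leq1/200$. Then $N\eta\geq1$,
$q\geq160$ and $1/q\leq2\Phi$. Define
\[
\chi:=\f 1_\cS\,\f 1(\Gamma\vee\tilde\Gamma\leq5),\qquad
\rho_k:=\Phi+|G_{ak}|+|G_{bk}|+|G_{ck}| .
\]
The second factor of $\chi$ is symmetric in $A$ and $\tilde A$, so
Lemma~\ref{lem:switch}\,(iii) remains true with $\chi$ in place of $\f 1_\cS$.
We refer to this property as \emph{exchangeability}.

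\begin{lemma}\label{lem:G}
If $\Gamma\leq4$, then $\chi=\f 1_\cS$. On the event $\{\chi=1\}$ we have, for
all $j,k,l\in[N]$,
\begin{gather}
q|\tilde G_{kl}-G_{kl}|+q|\tilde Q_{kl}-Q_{kl}|=O(\rho_k+\rho_l)=O(1),
\label{e:incr}\\
\frac dq(\tilde G_{bj}-G_{bj})+G_{bb}G_{ij}=O(\rho_j+|G_{ab}|),\qquad
\tilde G_{bj}=O(\rho_j).\label{e:lead}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{e:switch}, the resolvent identity $G-\tilde G=G(\tilde H-H)\tilde G$
reads
\begin{equation}\label{e:res}
q(G_{kl}-\tilde G_{kl})
=(G_{ki}-G_{kc})(\tilde G_{bl}-\tilde G_{al})
+(G_{kb}-G_{ka})(\tilde G_{il}-\tilde G_{cl}).
\end{equation}
Hence $\mx{\tilde G-G}\leq8\Gamma\tilde\Gamma/q$. If $\Gamma\leq4$, this gives
$\tilde\Gamma\leq4+\tilde\Gamma/5$, that is, $\tilde\Gamma\leq5$. The first
claim follows.

Now let $\chi=1$. Then $\mx{\tilde G-G}=O(1/q)=O(\Phi)$, so $\tilde G_{al}$,
$\tilde G_{bl}$ and $\tilde G_{cl}$ are all $O(\rho_l)$. The two terms on the
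right of \eqref{e:res} are therefore $O(\rho_l)$ and $O(\rho_k)$, which is
\eqref{e:incr} for $G$. By \eqref{e:ward} and the Cauchy--Schwarz inequality,
$\frac1N\sum_k\rho_k=O(\Phi)$, and so $q|\tilde s-s|=O(\Phi)$. The second
expression in \eqref{e:Q} now gives \eqref{e:incr} for $Q$.

Finally, for $(k,l)=(b,j)$ the right-hand side of \eqref{e:res} equals
$G_{bb}G_{ij}+O(\rho_j+|G_{ab}|)$. Since $d/q=q+1/q$, we obtain \eqref{e:lead}.
\end{proof}

The error terms in Lemma~\ref{lem:G} are of size $\Phi$ in mean square. This
remains true when the graph is weighted by a slowly varying function.

\begin{lemma}\label{lem:ward}
Let $g=g(A)\geq0$, and let $L\geq1$ be a number such that $\tilde g\leq Lg$ on
$\{\chi=1\}$. Then for every fixed $k\in[N]$,
\[
\E\bigl[\chi g\,(\rho_k^2+|G_{ab}|^2)\bigr]\leq CL\Phi^2\,\E g .
\]
\end{lemma}

\begin{proof}
Bound $\chi$ by $\f 1(\Gamma\leq5)$ and condition on $(A,a)$. By
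Lemma~\ref{lem:switch}\,(i) and \eqref{e:ward},
\[
\E\bigl[\chi g\,(|G_{bk}|^2+|G_{ck}|^2+|G_{ab}|^2)\bigr]\leq15\Phi^2\,\E g .
\]
For the remaining entry $G_{ak}$, exchangeability and \eqref{e:incr} give
\[
\E\bigl[\chi g|G_{ak}|^2\bigr]
=\E\bigl[\chi\tilde g|\tilde G_{bk}|^2\bigr]
\leq L\,\E\bigl[\chi g\,(2|G_{bk}|^2+C\Phi^2)\bigr]
\leq CL\Phi^2\,\E g .\qedhere
\]
\end{proof}

\section{Concentration}\label{sec:conc}

In this section we fix $i,j\in[N]$, possibly equal, and use the switching at the
vertex $i$.

\subsection{Testing the self-consistent equation}

We first estimate the expectation of $Q_{ij}$ against a general weight.

\begin{lemma}\label{lem:test}
Let $f=f(A)\geq0$, and let $L\geq1$ be a number such that $\tilde f\leq Lf$ on
$\{\chi=1\}$. Then
\[
\bigl|\E[Q_{ij}f]\bigr|\leq CL\Phi\,\E f
+Cq\,\E\bigl[\chi\rho_j|\tilde f-f|\bigr]
+5N^2\,\E\bigl[f\,\f 1(\Gamma>4)\bigr].
\]
\end{lemma}

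\begin{proof}
Set
\[
T:=\frac dq(G_{aj}-G_{bj})+G_{bb}G_{ij}.
\]
Since $H_{ik}=\frac dq\bigl(\frac{A_{ik}}d-\frac1N\bigr)$,
Lemma~\ref{lem:switch}\,(i) gives $\E[T\,|\,A]=(HG)_{ij}+sG_{ij}$. Thus
$\E[Q_{ij}f]=-m\,\E[Tf]$, and it suffices to bound $\E[Tf]$.

We always have $|T|\leq5N^2$, by \eqref{e:trivial} and
$\Gamma\leq1/\eta\leq N$. If $\Gamma\leq4$, then $|T|\leq C\sqrt d$ and
$\chi=\f 1_\cS$. Lemma~\ref{lem:switch}\,(ii) therefore yields
\[
\E\bigl[(1-\chi)|T|f\bigr]\leq\frac C{\sqrt D}\,\E f
+5N^2\,\E\bigl[f\,\f 1(\Gamma>4)\bigr].
\]
By exchangeability, $\E[\chi G_{aj}f]=\E[\chi\tilde G_{bj}\tilde f]$. Hence
\[
\E[\chi Tf]
=\E\Bigl[\chi\Bigl(\frac dq(\tilde G_{bj}-G_{bj})+G_{bb}G_{ij}\Bigr)f\Bigr]
+\frac dq\,\E\bigl[\chi\tilde G_{bj}(\tilde f-f)\bigr].
\]
By \eqref{e:lead}, the two terms are bounded in absolute value by
$C\,\E[\chi f(\rho_j+|G_{ab}|)]$ and $Cq\,\E[\chi\rho_j|\tilde f-f|]$. The first
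of these is at most $C(\E f)^{1/2}(L\Phi^2\,\E f)^{1/2}\leq CL\Phi\,\E f$, by
the Cauchy--Schwarz inequality and Lemma~\ref{lem:ward}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

We take $K\geq200$, so that \eqref{e:cond} implies our standing assumption
$\Phi\leq1/200$. None of the constants below depends on $K$. Fix
$\omega\in\{\pm1,\pm\ii\}$ and put $X:=\re(\omega Q_{ij})$. The test function is
\begin{equation}\label{e:f}
f:=\biggl(\sum_{k,l}\ee^{\lambda Y_{kl}}\biggr)^{-1},\qquad
Y_{kl}:=(r-X)\vee(|G_{kl}|-3).
\end{equation}
It acts as an indicator function of the event $\{\Gamma\leq3,\ X\geq r\}$, on
which all $Y_{kl}$ are nonpositive. Indeed, directly from the definition,
\begin{equation}\label{e:fbounds}
\f 1(\Gamma\leq3,\ X\geq r)\leq N^2f,\qquad
f\leq\ee^{-\lambda(\Gamma-3)},\qquad f\leq\ee^{-\lambda(r-X)}.
\end{equation}

First, we estimate the increments of $f$. On $\{\chi=1\}$, \eqref{e:incr} gives
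\[
q|\tilde Y_{kl}-Y_{kl}|\leq C(\rho_i+\rho_j+\rho_k+\rho_l)=O(1).
\]
So there is an absolute constant $C_1$ such that, with
$L:=\ee^{C_1\lambda/\sqrt d}$, the switching multiplies each
$\ee^{\lambda Y_{kl}}$ by a factor in $[1/L,L]$. The same then holds for $f$.
Split $f$ as
\[
f=\sum_{k,l}f_{kl},\qquad f_{kl}:=f^2\ee^{\lambda Y_{kl}}.
\]
On $\{\chi=1\}$ we have $\tilde f_{kl}\leq L^3f_{kl}$ and, by the mean value
theorem,
\[
q|\tilde f-f|
\leq qf\tilde f\sum_{k,l}\bigl|\ee^{\lambda\tilde Y_{kl}}-\ee^{\lambda Y_{kl}}\bigr|
\leq CL^2\lambda\sum_{k,l}f_{kl}\,(\rho_i+\rho_j+\rho_k+\rho_l).
\]
We multiply by $\chi\rho_j$, use $2xy\leq x^2+y^2$, and apply
Lemma~\ref{lem:ward} to each weight $f_{kl}$, with $L^3$ in place of $L$. This
gives
\[
q\,\E\bigl[\chi\rho_j|\tilde f-f|\bigr]
\leq CL^5\lambda\Phi^2\sum_{k,l}\E f_{kl}=CL^5\lambda\Phi^2\,\E f .
\]

Next, we insert this into Lemma~\ref{lem:test}. Together with the second bound
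of \eqref{e:fbounds}, it yields an absolute constant $C_2$ such that
\begin{equation}\label{e:upper}
\E[Xf]\leq C_2L^5(\Phi+\lambda\Phi^2)\,\E f+5N^2\ee^{-\lambda}
\leq\frac r4\,\E f+5N^2\ee^{-\lambda}.
\end{equation}
The last step is \eqref{e:cond}, with $K:=200\vee5C_1\vee4C_2$.

In the other direction, put $x:=r/2-X$. The third bound of \eqref{e:fbounds}
and $\lambda\geq1$ give
$xf\leq[x]_+\ee^{-\lambda x}\ee^{-\lambda r/2}\leq\ee^{-\lambda r/2}$. Hence
\begin{equation}\label{e:lower}
\E[Xf]\geq\frac r2\,\E f-\ee^{-\lambda r/2}.
\end{equation}
Comparing \eqref{e:upper} with \eqref{e:lower}, and using
$N^{-1/2}\leq r\leq1$, we find $\E f\leq24N^{5/2}\ee^{-\lambda r/2}$. By the
first bound of \eqref{e:fbounds},
\[
\P(\Gamma\leq3,\ X\geq r)\leq24N^{9/2}\ee^{-\lambda r/2}.
\]
If $\mx Q\geq2r$, then $X\geq r$ for one of the $4N^2$ choices of
$(i,j,\omega)$. A union bound completes the proof of
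Proposition~\ref{prop:key}, and with it that of Theorem~\ref{thm:main}. \qed

\end{document}
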